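\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\br}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\hf}{\tfrac12}

\title[Linearization of T and Y-systems: Type $B_r$]
{Linearization of T and Y-systems and Grassmannians:\\ Type $B_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The level $\ell$ restricted T and Y-systems of type $B_r$ are known to be periodic. We determine their time evolution $u\mapsto u+2$ up to conjugacy, for every rank and level. The solutions of the T-system form an open subset of the cone over the Grassmannian $\Gr(\ell-1,h^\vee+\ell)$, and the evolution is the cyclic shift. In suitable birational coordinates it multiplies one coordinate by a root of unity and fixes all the others. The Y-system is the cyclic shift on the Grassmannian itself, twisted by a conserved quantity $q$, and we find exactly which root of $q$ is needed to linearize it with $q$ as a parameter. Both identifications are subtraction-free in both directions. They imply the periodicity theorems, a level-rank duality in type $B$, and the cyclotomicity of all complex solutions of the constant Y-system.
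\end{abstract}

\maketitle
\tableofcontents

\section{Main results}

\subsection{Background}
Inoue, Iyama, Keller, Kuniba, and Nakanishi \cite{I} proved that the level $\ell$ restricted T and Y-systems of type $B_r$ have period $2(h^\vee+\ell)$. The other finite types were treated in \cite{FZ,Ke,IIKNS,II}. Later work enlarged the class of systems known to be periodic. It now includes the sine-Gordon systems \cite{NS} and systems coming from configurations of flags \cite{SW}. There are classifications in the bipartite case \cite{GP,C1}, where half periodicity is also known \cite{C2}, and in rank two \cite{M}.

Periodicity says that a certain birational map has finite order. One may ask for more, namely that the map be birationally conjugate to a \emph{linear} map. This is strictly stronger: already in the plane, the Geiser and Bertini involutions are not linearizable \cite{BB}. In this paper we prove the stronger statement for type $B_r$, in the forms given in Theorems \ref{thm:linT} and \ref{thm:linY}.

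The closest earlier results are Volkov's solution of the Y-system of type $A$ by cross-ratios \cite{V}, the determinant solutions of the T-systems of types $A$ and $C$ in \cite{IIKNS}, and the description of friezes by difference equations \cite{MOST}. There the parameters are subject to nonlinear constraints or are taken modulo a torus, so these solutions do not by themselves give a linearization. At level $2$ the system of type $B_r$ has cluster type $D_{2r+1}$ \cite{I}, and our formulas reduce to those of the punctured polygon \cite{FST}. A link between types $B_r$ and $A_{2r-1}$ is also known in representation theory \cite{KKO,HO}. To our knowledge, the descriptions below are new for general $\ell$.

\subsection{Restricted T and Y-systems of type $B_r$}
Fix $r\ge2$ and $\ell\ge2$. Let $h^\vee=2r-1$, let $t_a=1$ for $a<r$, and let $t_r=2$. Throughout,
\[
k=\ell-1,\qquad N=h^\vee+\ell=k+2r,\qquad n=2rk+1 .
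\]
The systems in \cite{I} consist of two independent copies, exchanged by $u\mapsto u+\frac12$. We consider the copy labeled $+$ there. Among the triplets $(a,m,u)$ with $1\le a\le r$, $1\le m<t_a\ell$, $u\in\frac12\Z$, let $\mathcal I$ consist of those with $u\in\Z$ if $a<r$, and with $m+2u$ even if $a=r$. Define $\mathcal I'$ in the same way with ``odd'' in place of ``even''. We abbreviate $u^\pm=u\pm1/t_a$.

\begin{definition}[\cite{KNS,I}]
The \emph{T-system} is the following system for variables indexed by $\mathcal I$:
\begin{equation}\label{eq:T}
T^{(a)}_m(u^-)T^{(a)}_m(u^+)=T^{(a)}_{m-1}(u)T^{(a)}_{m+1}(u)+M^{(a)}_m(u)
\qquad((a,m,u)\in\mathcal I').
\end{equation}
Here $T^{(0)}_m=T^{(a)}_0=T^{(a)}_{t_a\ell}=1$, and
\begin{align*}
M^{(a)}_m(u)&=T^{(a-1)}_m(u)T^{(a+1)}_m(u)\quad(a\le r-2),\\
M^{(r-1)}_m(u)&=T^{(r-2)}_m(u)T^{(r)}_{2m}(u),\\
M^{(r)}_{2m}(u)&=T^{(r-1)}_m(u-\hf)T^{(r-1)}_m(u+\hf),\\
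M^{(r)}_{2m+1}(u)&=T^{(r-1)}_m(u)T^{(r-1)}_{m+1}(u).
\end{align*}
The \emph{Y-system} is the following system for variables indexed by $\mathcal I'$:
\begin{equation}\label{eq:Y}
Y^{(a)}_m(u^-)Y^{(a)}_m(u^+)=\frac{H^{(a)}_m(u)}{(1+Y^{(a)}_{m-1}(u)^{-1})(1+Y^{(a)}_{m+1}(u)^{-1})}
\quad((a,m,u)\in\mathcal I).
\end{equation}
Here $Y^{(0)}_m=(Y^{(a)}_0)^{-1}=(Y^{(a)}_{t_a\ell})^{-1}=0$ and, with $U=1+Y$,
\begin{align*}
H^{(a)}_m(u)&=U^{(a-1)}_m(u)U^{(a+1)}_m(u)\quad(a\le r-2),\\
H^{(r-1)}_m(u)&=U^{(r-2)}_m(u)\,U^{(r)}_{2m-1}(u)U^{(r)}_{2m+1}(u)\,U^{(r)}_{2m}(u-\hf)U^{(r)}_{2m}(u+\hf),\\
H^{(r)}_{2m}(u)&=U^{(r-1)}_m(u),\qquad H^{(r)}_{2m+1}(u)=1 .
\end{align*}
\end{definition}

In each system the $n$ variables with $0\le u<2/t_a$ are free initial data. They determine the others by subtraction-free recursions. Let $\F_T$ and $\F_Y$ be the fields of rational functions over $\Q$ in the initial data. Let $\PP_T$ and $\PP_Y$ be the semifields generated by the initial data under addition, multiplication, and division. We also use the subrings
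\[
\mathcal T^\circ=\Z[T^{(a)}_m(u)],\qquad
\mathcal T=\Z[T^{(a)}_m(u)^{\pm1}],\qquad
\mathcal Y=\Z[Y^{(a)}_m(u)^{\pm1},U^{(a)}_m(u)^{-1}].
\]
The rings $\mathcal T$ and $\mathcal Y$ are iterated localizations of polynomial rings. Their homomorphisms to a commutative ring are the solutions in that ring for which all $T$, respectively all $Y$ and $1+Y$, are invertible. By a \emph{solution} we always mean one of these.

The \emph{time evolution} $\tau$ is the automorphism $u\mapsto u+2$ of $\F_T$ or $\F_Y$. It corresponds to one round of the periodic sequence of quiver mutations in \cite{I}.

\subsection{Grassmannian descriptions}
Let $x_1,\dots,x_N$ be the columns of a $k\times N$ matrix of indeterminates, and let $p_J$ be its maximal minors. They generate the coordinate ring $\Z[p]$ of the affine cone over $\Gr(k,N)$. Its fraction field $\Q(p)$ has transcendence degree $k(N-k)+1=n$. For a parameter $q$, extend the sequence to all $i\in\Z$ by
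\begin{equation}\label{eq:x}
x_{i+N}=\lambda x_i,\qquad \lambda=(-1)^{k-1}q,
\end{equation}
and put $\Delta_i=\det(x_{i+1},\dots,x_{i+k})$. The \emph{twisted cyclic shift} $\rho_q$ fixes $q$ and sends $x_i$ to $x_{i+1}$. With indices modulo $N$, it sends $p_J$ to $p_{J+1}$ if $N\notin J$, and to $q\,p_{J+1}$ if $N\in J$.

Our first main result identifies the two systems with cyclic shifts.

\begin{theorem}\label{thm:T}
There is an isomorphism $\F_T\simeq\Q(p)$ under which the following hold.
\par (i) $\tau=\rho_1$.
\par (ii) $\Z[p]\subset\mathcal T^\circ\subset\Z[p][\Delta_1^{-1},\dots,\Delta_N^{-1}]$, and $\mathcal T$ is a localization of $\Z[p]$.
\par (iii) $\PP_T$ is the semifield generated by the $p_J$.
\end{theorem}

\begin{theorem}\label{thm:Y}
There is an isomorphism $\F_Y\simeq\Q(q,\,p_J/\Delta_0)$, with $q$ an indeterminate, under which the following hold.
\par (i) $\tau=\rho_q$.
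\par (ii) $\mathcal Y$ is a localization of $\Z[q^{\pm1},\,p_J/\Delta_0]$.
\par (iii) $\PP_Y$ is the semifield generated by $q$ and the $p_J/\Delta_0$.
\par (iv) For $u\in\Z$, the product $\prod_{m=0}^{k}Y^{(r)}_{2m+1}(u)^{(-1)^m}$ equals $q$ if $u-r$ is even, and $q^{-1}$ if $u-r$ is odd.
\end{theorem}

The isomorphisms are explicit; see \eqref{eq:defX}, \eqref{eq:defS}, and \eqref{eq:defY}. By (ii), the solutions over any field are the points of an open subset of the cone over $\Gr(k,N)$, respectively of $\Gr(k,N)\times\mathbb G_m$. By (iii), the positive real solutions are exactly the totally positive points. The map $\rho_q$ itself is familiar as the geometric lift of promotion on rectangular tableaux \cite{Fr}.

\subsection{Linearization}
An automorphism of a field over a subfield $K$ is \emph{linearizable over $K$} if the field has algebraically independent generators over $K$ whose $K$-span is invariant. Put $\K=\Q(e^{\pi\sqrt{-1}/N})$ and $\zeta=e^{2\pi\sqrt{-1}/N}$. Our second main result consists of the next two theorems.

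\begin{theorem}\label{thm:linT}
The time evolution of the T-system is linearizable over $\K$. More precisely, $\K\otimes\F_T$ has $n$ algebraically independent generators $z_0$ and $z_{ab}$ $(1\le a\le k<b\le N)$ such that
\[
\tau(z_0)=z_0,\qquad \tau(z_{ab})=\zeta^{\,b-a}z_{ab}.
\]
\end{theorem}

Put $z=z_{k,k+1}$, and replace every other $z_{ab}$ by $z_{ab}z^{a-b}$. Then \emph{$\tau$ multiplies $z$ by $\zeta$ and fixes the remaining $n-1$ coordinates.} In particular, the field of conserved quantities is purely transcendental over $\K$, generated by $z^N$ and these coordinates.

\begin{theorem}\label{thm:linY}
Let $d=\gcd(2r,\ell-1)$.
\par (i) Let $K$ be an extension field of $\K(q)$. After the base change from $\Q(q)$ to $K$, the time evolution of the Y-system is linearizable over $K$ if and only if $q$ is an $(N/d)$-th power in $K$.
\par (ii) If $d=1$, there is an isomorphism $\F_Y\simeq\F_T$ commuting with $\tau$. Hence in this case the time evolution of the Y-system is linearizable over $\K$.
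\end{theorem}

\begin{remark}
Two questions are not settled here. First, we do not know whether the square root $u\mapsto u+1$ of $\tau$ is linearizable. (For the Y-system it inverts $q$, so $\tau$ is the smallest shift to which (i) can apply.) Second, for $d>1$ we do not know whether the Y-system is linearizable over $\K$ in coordinates unrelated to $q$. Proposition \ref{prop:split} turns this into a question on configurations of $N$ points in projective $(k-1)$-space.
\end{remark}

\subsection{Consequences}
The periodicity theorems of \cite{I} follow from our formulas.

\begin{corollary}\label{cor:per}
We have
\[
T^{(a)}_m(u+N)=T^{(a)}_{t_a\ell-m}(u),\qquad Y^{(a)}_m(u+N)=Y^{(a)}_{t_a\ell-m}(u).
\]
In both systems $\tau$ has order exactly $N$.
\end{corollary}

The next two statements are not consequences of periodicity alone.

\begin{corollary}[Level-rank duality]\label{cor:dual}
Let $r,s\ge2$. The T-system of type $B_r$ at level $2s+1$ and the T-system of type $B_s$ at level $2r+1$ are related by a birational map that commutes with $\tau$ and is subtraction-free in both directions. The same holds for the Y-systems.
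\end{corollary}

\begin{corollary}\label{cor:const}
The Y-system has only finitely many complex solutions that are independent of $u$. All their values lie in the cyclotomic field $\K$.
\end{corollary}

The unique positive one among these solutions is the subject of the dilogarithm identity in \cite{I}.

\subsection{Outline of method and contents}
The proofs use linear algebra and do not depend on the known periodicity. They rest on two observations.

\textbf{Observation 1.} \emph{The sequence $(x_i)$ lifts canonically from dimension $k$ to dimension $\ell$. The lift is no longer periodic, but its monodromy differs from a scalar by a map of rank at most one.}

\textbf{Observation 2.} \emph{In dimension $\ell+1$ this monodromy is encoded by two fixed vectors. Every relation \eqref{eq:T}, including those at the short root, then becomes a three-term Pl\"ucker relation.}

Section 2 makes these observations precise. Section 3 constructs solutions from points of the Grassmannian. Section 4 inverts the construction and proves Theorems \ref{thm:T} and \ref{thm:Y}. Section 5 proves Theorems \ref{thm:linT} and \ref{thm:linY}, and Section 6 proves the corollaries.

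\section{Twisted polygons and their minors}

\subsection{The lift}
We treat two cases in parallel.
\[
\text{Case T:}\quad q=1,\ \ \delta_i=1.\qquad\qquad
\text{Case Y:}\quad q\text{ an indeterminate},\ \ \delta_i=\Delta_i .
\]
Since $\lambda^k=q^k$, in both cases $\delta_{i+N}=q^k\delta_i$ and $\rho_q(\delta_i)=\delta_{i+1}$. Let $F$ be the field generated by $q$ and the entries of the $x_i$. Put $\kappa=\delta_0$ and
\[
\mathcal B=\Z[q^{\pm1},\,p_J/\kappa],\qquad \mathcal B'=\mathcal B[\kappa/\Delta_i\mid i\in\Z].
\]
Let $\PP\subset F^\times$ be the semifield generated by $q$ and the $p_J/\kappa$. Its elements are nonzero because there are real matrices with all $p_J>0$. Let $e$ be the last standard basis vector of $F^\ell$.

\begin{lemma}\label{lem:lift}
There are $f_i\in F$ such that the vectors $v_i=(x_i,f_i)\in F^\ell$ satisfy
\begin{equation}\label{eq:lift}
\det(v_{i+1},\dots,v_{i+\ell})=\delta_i\qquad(i\in\Z).
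\end{equation}
They are unique up to $f_i\mapsto f_i+\phi(x_i)$ with $\phi$ a linear form, and they can be chosen in $\mathcal B'$. There is a linear form $w$ on $F^\ell$ such that
\begin{equation}\label{eq:mon}
v_{i+N}=\lambda v_i+w(v_i)\,e\qquad(i\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
Expand \eqref{eq:lift} along the last row and divide by $\kappa$. We get an inhomogeneous linear recurrence of order $k$ for $f$. Its coefficients and its right hand side lie in $\mathcal B$, and its extreme coefficients $\Delta_i/\kappa$ and $\pm\Delta_{i+1}/\kappa$ are units of $\mathcal B'$. So the solution with $f_1=\dots=f_k=0$ lies in $\mathcal B'$. The $k$ rows of $(x_i)$ form a basis of the homogeneous solutions.

Replacing $i$ by $i+N$ multiplies the coefficients and the right hand side by $q^k$. Hence $(f_{i+N})$ is again a solution, and $f_{i+N}=f_i+\phi(x_i)$ for some $\phi$. Take $w(x,f)=\phi(x)+(1-\lambda)f$.
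\end{proof}

By \eqref{eq:lift}, the linear map $v_i\mapsto v_{i+N}$ has determinant $q^k$.

\subsection{Brackets}
Let $A$ and $B$ be finite sequences of integers, possibly empty. Write $x_A$ and $v_A$ for the corresponding lists of columns. We call $|A|+|B|$ the \emph{size}, and define
\[
\br AB=
\begin{cases}
\det(x_A,x_B)&\text{in size }k,\\[2pt]
\det(v_A,v_B)&\text{in size }\ell,\\[2pt]
(-1)^{|B|}\det\begin{pmatrix}v_A&v_B\\ w(v_A)&0\end{pmatrix}&\text{in size }\ell+1.
\end{cases}
\]
In size $\ell$ we also define
\begin{equation}\label{eq:star}
\br AB^*=q^{1-|A|}\br B{A+N}.
\end{equation}

A change of $f$ is a unimodular row operation, and it leaves $w(v_i)=f_{i+N}-\lambda f_i$ unchanged. So the brackets do not depend on the choice of $f$. It follows that
\begin{equation}\label{eq:shift}
\rho_q\br AB=\br{A+1}{B+1},
\end{equation}
and likewise with stars. Every $k\times k$ minor of $(x_i)$ is $0$ or of the form $\pm q^cp_J$. Thus Laplace expansion along the first $k$ rows shows that
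\begin{equation}\label{eq:laurent}
\text{all brackets lie in }\kappa\mathcal B'.
\end{equation}

An \emph{interval} is an increasing sequence of consecutive integers. For a nonempty interval $A$, put $A^+=A\cup(A+1)$ and $A^-=A\cap(A+1)$.

\begin{lemma}\label{lem:plucker}
(i) Let $A,B$ be nonempty intervals with $|A|+|B|=\ell$. Then
\begin{align}
\br AB\br{A+1}{B+1}&=\br{A^+}{B^-}\br{A^-}{B^+}+\br{A+1}B\br A{B+1},\label{eq:Pa}\\
\br AB\br{A+1}{B^-}&=\br{A^+}{B^-}\br{A^-}B+\br{A+1}B\br A{B^-},\label{eq:Pe}\\
\br AB\br{A+1}B^*&=\br{A^-}B\br{A^+}B+\br AB^*\br{A+1}B,\label{eq:Pb}\\
\br AB^*\br A{B+1}&=\br A{B^-}\br A{B^+}+\br AB\br A{B+1}^*.\label{eq:Pc}
\end{align}
The relation \eqref{eq:Pa} also holds with a star on each of its six brackets.
\par (ii) Let $|A|+|B|=k$. Let $A'$ and $B'$ be obtained from $A$ and $B$ by adding one entry each, at either end. Then
\begin{equation}\label{eq:Pd}
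\br AB\br{A'}{B'}=\br{A'}B\br A{B'}^*+\br{A'}B^*\br A{B'}.
\end{equation}
\end{lemma}

\begin{proof}
The relation \eqref{eq:Pa} is the three-term Pl\"ucker relation for the list $(v_{A^+},v_{B^+})$, the four varying columns being the two ends of $A^+$ and the two ends of $B^+$. Replacing the last column by $e$ gives \eqref{eq:Pe}. Applying \eqref{eq:Pa} to $(B,A+N)$ gives the starred version, since all three terms acquire the same power of $q$.

For the other relations, consider the following vectors of $F^\ell\oplus F$:
\[
\alpha_i=(v_i,w(v_i)),\qquad \beta_i=(v_i,0),\qquad \xi=(0,1),\qquad \xi^*=(-e,\lambda).
\]
In the appropriate sizes we have
\begin{align*}
\det(\alpha_A,\xi,\xi^*,\beta_B)&=\br AB,&
\det(\alpha_A,\beta_B)&=(-1)^{|B|}\br AB,\\
\det(\alpha_A,\xi,\beta_B)&=(-1)^{|B|}\br AB,&
\det(\alpha_A,\xi^*,\beta_B)&=\br AB^*.
\end{align*}
The first three are immediate. For the last one, put $m=|A|$. By \eqref{eq:mon},
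\[
\alpha_i-\lambda^{-1}w(v_i)\,\xi^*=(\lambda^{-1}v_{i+N},0).
\]
So the determinant equals $(-1)^{|B|(m+1)}\lambda^{1-m}\br B{A+N}$. Since $|B|=k+1-m$, this is $(-1)^{m(m+1)}q^{1-m}\br B{A+N}=\br AB^*$.

Now let $|C|+|D|=k$, and put $\omega(y,z)=\det(\alpha_C,y,z,\beta_D)$ and $\varepsilon=(-1)^{|D|}$. The Pl\"ucker relation reads
\begin{equation}\label{eq:omega}
\omega(y,\xi)\,\omega(z,\xi^*)-\omega(y,\xi^*)\,\omega(z,\xi)=\omega(y,z)\,\br CD .
\end{equation}
The formulas above give
\begin{align*}
\omega(\alpha_i,\xi)&=\varepsilon\br{C,i}D,&\omega(\alpha_i,\xi^*)&=\br{C,i}D^*,\\
\omega(\beta_j,\xi)&=\varepsilon\br C{j,D},&\omega(\beta_j,\xi^*)&=-\br C{j,D}^*,\\
\omega(\alpha_i,\alpha_{i'})&=\varepsilon\br{C,i,i'}D,&\omega(\beta_j,\beta_{j'})&=\varepsilon\br C{j,j',D},
\end{align*}
and $\omega(\alpha_i,\beta_j)=-\varepsilon\br{C,i}{j,D}$. Take $(y,z)$ in \eqref{eq:omega} to be $(\alpha_i,\alpha_{i'})$, $(\beta_j,\beta_{j'})$, or $(\alpha_i,\beta_j)$, with $(C,D)$ equal to $(A^-,B)$, $(A,B^-)$, or $(A,B)$, respectively. Moving an added index to the other end of $C$ or $D$ multiplies all three terms by the same sign. We obtain \eqref{eq:Pb}, \eqref{eq:Pc}, and \eqref{eq:Pd}.
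\end{proof}

The relations \eqref{eq:Pa} and \eqref{eq:Pe} are the Hirota equation and its B\"acklund relation, which are standard in type $A$ \cite{KLWZ}. The other three will account for the short root.

\section{From Grassmannians to solutions}

\subsection{The T-system}
Write $[i,j]_{m,m'}=\br AB$ for the intervals
\[
A=(i+1,\dots,i+m),\qquad B=(j+1,\dots,j+m'),
\]
and call $g=j-i-m$ the \emph{gap}. For $0\le a\le r$ and $0\le m\le\ell$, set
\begin{equation}\label{eq:defX}
X^a_m(i+j)=
\begin{cases}
[i,j]_{m,\ell-m}&\text{if }g=a,\\
[i,j]^*_{m,\ell-m}&\text{if }g=2r-1-a .
\end{cases}
\end{equation}
For $0\le m\le k$ and $j-i-m=r$, set
\begin{equation}\label{eq:defS}
S_m(i+j-\hf)=[i,j]_{m,k-m},\qquad S_m(i+j+\hf)=[i,j]_{m+1,\ell-m}.
\end{equation}
By parity, this defines each $X^a_m(u)$ with $u\in\Z$, and each $S_m(u)$ with $u\in\Z+\frac12$, exactly once. We call $X^a_m(u)$ \emph{plain} or \emph{starred} according to \eqref{eq:defX}. We say that $S_m(u)$ is of the \emph{first} or \emph{second kind} according to \eqref{eq:defS}. By \eqref{eq:star}, a starred $X^a_m$ is a power of $q$ times a plain $X^a_{\ell-m}$.

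Our candidate solution, including its boundary values, is
\begin{equation}\label{eq:defT}
T^{(a)}_m=X^a_m\quad(0\le a<r),\qquad T^{(r)}_{2m}=X^r_m,\qquad T^{(r)}_{2m+1}=S_m .
\end{equation}
With $i,j$ as in \eqref{eq:defX}, the boundary values are as follows.
\begin{equation}\label{eq:bdry}
\begin{array}{c|ccc}
&X^a_0&X^a_\ell&X^0_m\\ \hline
\text{plain}&\delta_j&\delta_i&\delta_i\\
\text{starred}&q\delta_j&\delta_i&q^{1-m}\delta_j
\end{array}
\end{equation}
In Case T they all equal $1$. Note also that the $S_0(u)$ of the first kind are exactly the minors $\Delta_j$.

\begin{proposition}\label{prop:T}
In both cases, the family \eqref{eq:defT} satisfies the relations \eqref{eq:T} with the boundary values \eqref{eq:bdry}.
\end{proposition}

\begin{proof}
The relations to be checked are
\begin{align}
X^a_m(u-1)X^a_m(u+1)&=X^a_{m-1}(u)X^a_{m+1}(u)+X^{a-1}_m(u)X^{a+1}_m(u),\label{eq:T1}\\
X^r_m(u-\hf)X^r_m(u+\hf)&=S_{m-1}(u)S_m(u)+X^{r-1}_m(u-\hf)X^{r-1}_m(u+\hf),\label{eq:T2}\\
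S_m(u-\hf)S_m(u+\hf)&=X^r_m(u)X^r_{m+1}(u)+X^{r-1}_m(u)X^{r-1}_{m+1}(u).\label{eq:T3}
\end{align}
Here $1\le a<r$, with $1\le m\le k$ in the first two relations and $0\le m\le k$ in the third.

Take $\br AB=[i,j]_{m,\ell-m}$ of gap $g$ in \eqref{eq:Pa}. The four brackets on the right are
\[
[i,j+1]_{m+1,\ell-m-1},\quad [i+1,j]_{m-1,\ell-m+1},\quad [i+1,j]_{m,\ell-m},\quad [i,j+1]_{m,\ell-m},
\]
of gaps $g$, $g$, $g-1$, $g+1$. So \eqref{eq:T1} at $u=i+j+1$ is \eqref{eq:Pa} for $g=a$, or its starred version for $g=2r-1-a$.

For the other relations, observe that the pair $(\br AB,\br AB^*)$ is of the form $(X^r_m,X^{r-1}_m)$ if the gap is $r$, and of the form $(X^{r-1}_m,X^r_m)$ if the gap is $r-1$. Let $j-i-m=r$.

Take $\br AB=[i,j]_{m,\ell-m}$. Then \eqref{eq:Pb} is \eqref{eq:T2} at $u=i+j+\frac12$. The relation \eqref{eq:Pc} for $(A,B-1)$ is \eqref{eq:T2} at $u=i+j-\frac12$.

Take $\br AB=[i,j]_{m,k-m}$. If both intervals are extended to the right, \eqref{eq:Pd} is \eqref{eq:T3} at $u=i+j$. If both are extended to the left, it is \eqref{eq:T3} at $u=i+j-1$. This covers all $u$.
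\end{proof}

\subsection{Positivity}
Let $D^g_m$ and $P^g_m$ stand for unstarred brackets of two intervals with gap $g$ and $|A|=m$, of sizes $\ell$ and $k$, respectively. Suppressing the positions of the intervals, \eqref{eq:Pe} has the form
\begin{equation}\label{eq:back}
D^g_mP^g_m=D^g_{m+1}P^g_{m-1}+D^{g-1}_mP^{g+1}_m\qquad(1\le m\le k).
\end{equation}
Every $D^g_m$ and every $P^g_m$ with $1\le m\le k$ occurs on the left of such a relation.

\begin{lemma}\label{lem:pos}
All the elements \eqref{eq:defT} lie in $\kappa\PP$. In particular, they are nonzero.
\end{lemma}

\begin{proof}
For $0\le g\le2r$, the indices of $P^g_m$ increase and lie among $N$ consecutive integers. By the choice of sign in \eqref{eq:x}, $P^g_m=q^cp_J\in\kappa\PP$ for some $c$ and $J$. Each $D^0_m$, $D^g_0$, and $D^g_\ell$ is some $\delta_i$, which lies in $\kappa\PP$.

Now \eqref{eq:back} gives $D^g_m\in\kappa\PP$ for $1\le g\le r$, by increasing induction on $g$ and decreasing induction on $m$. This covers all $X^a_m$ and the $S_m$ of the first kind. For the second kind, use \eqref{eq:T3}.
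\end{proof}

\subsection{The Y-system}
In Case Y we make the usual substitution \cite{KNS}
\begin{equation}\label{eq:defY}
Y^{(a)}_m(u)=\frac{M^{(a)}_m(u)}{T^{(a)}_{m-1}(u)T^{(a)}_{m+1}(u)}\qquad((a,m,u)\in\mathcal I'),
\end{equation}
using the boundary values \eqref{eq:bdry}. These elements lie in $\PP$ by Lemma \ref{lem:pos}.

\begin{proposition}\label{prop:Y}
The family \eqref{eq:defY} satisfies the Y-system and the formula in Theorem \ref{thm:Y} (iv).
\end{proposition}

\begin{proof}
By Proposition \ref{prop:T},
\begin{equation}\label{eq:UV}
\begin{split}
1+Y^{(a)}_m(u)&=\frac{T^{(a)}_m(u^-)T^{(a)}_m(u^+)}{T^{(a)}_{m-1}(u)T^{(a)}_{m+1}(u)},\\
1+Y^{(a)}_m(u)^{-1}&=\frac{T^{(a)}_m(u^-)T^{(a)}_m(u^+)}{M^{(a)}_m(u)} .
\end{split}
\end{equation}
We claim that the first fraction is $1$ for $a=0$, and that the second is $1$ for $m=0$ and $m=t_a\ell$. For $a<r$, the numerator involves the positions $(i,j)$ and $(i+1,j+1)$, and the denominator involves $(i,j+1)$ and $(i+1,j)$. So the claim follows from \eqref{eq:bdry}. For $a=r$, put
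\[
\theta_m(u)=X^{r-1}_m(u)/X^r_m(u).
\]
By \eqref{eq:bdry}, $\theta_\ell(u)=1$, while $\theta_0(u)$ is $q$ for $u-r$ even and $q^{-1}$ for $u-r$ odd. This gives the claim for $a=r$.

Thus \eqref{eq:UV} agrees with the boundary conventions of the Y-system. Consequently \eqref{eq:Y} is equivalent to
\[
H^{(a)}_m(u)=\frac{M^{(a)}_m(u^-)M^{(a)}_m(u^+)}{M^{(a)}_{m-1}(u)M^{(a)}_{m+1}(u)} .
\]
After substituting the first formula of \eqref{eq:UV} for each $U$, this is an identity of Laurent monomials in the $T$'s. That is immediate for $a\ne r-1$. For $a=r-1$ it holds because the four factors $U^{(r)}$ in $H^{(r-1)}_m(u)$ multiply to
\[
\frac{T^{(r)}_{2m}(u-1)T^{(r)}_{2m}(u+1)}{T^{(r)}_{2m-2}(u)T^{(r)}_{2m+2}(u)} .
\]
Finally,
\begin{equation}\label{eq:theta}
Y^{(r)}_{2m+1}(u)=\theta_m(u)\theta_{m+1}(u),
\end{equation}
so the product in Theorem \ref{thm:Y} (iv) equals $\theta_0(u)$.
\end{proof}

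\begin{example}
Take $\ell=2$ in Case T. Then $(x_i)$ is an arbitrary $N$-periodic sequence of scalars. The elements $X^a_1$, the $S_m$ of the first kind, and the $S_m$ of the second kind have the respective forms
\[
x_ix_{i+a+1}\sum_{c=i}^{i+a}\frac1{x_cx_{c+1}},\qquad x_i,\qquad x_i\sum_{c=1}^{N}\frac1{x_cx_{c+1}} .
\]
For $r=2$ and all $x_i=1$, the relations \eqref{eq:T1}--\eqref{eq:T3} read $2\cdot2=1+3$, $3\cdot3=1\cdot5+2\cdot2$, and $1\cdot5=3+2$.
\end{example}

\section{From solutions to Grassmannians}

Section 3 provides ring homomorphisms $\iota\colon\mathcal T\to F$ in Case T and $\iota\colon\mathcal Y\to F$ in Case Y. By \eqref{eq:shift}, $\iota\tau=\rho_q\iota$. Put $\mathcal R=\iota(\mathcal T^\circ)$ in Case T and $\mathcal R=\iota(\mathcal Y)$ in Case Y. We shall recover the Pl\"ucker coordinates inside $\mathcal R$.

\subsection{Recovering $T$ from $Y$}
In Case Y, let $G\subset\mathcal R^\times$ be the group generated by the elements $Y$ and $1+Y$ of \eqref{eq:defY}.

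\begin{lemma}\label{lem:gauge}
In Case Y, $q$ lies in $G$, and all the elements \eqref{eq:defT} lie in $\kappa G$.
\end{lemma}

\begin{proof}
Write $y\equiv z$ if $y/z\in G$. In each relation \eqref{eq:T}, the three products are equivalent. By \eqref{eq:theta} and $\theta_\ell=1$, we have $\theta_m(u)\equiv1$ for all $m$ and $u$. Hence $q\equiv1$, and
\begin{equation}\label{eq:stareq}
\br AB^*\equiv\br AB\quad\text{if the gap is $r-1$ or $r$.}
\end{equation}

For $i<c\le i+\ell+1$, let $L(i,c)$ be the determinant of $v_{i+1},\dots,v_{i+\ell+1}$ with $v_c$ omitted. These are the plain elements $X^1_m$. The relation \eqref{eq:T1} for $a=1$ gives
\[
L(i,c)L(i+1,c+1)\equiv L(i,c+1)L(i+1,c)\qquad(i+2\le c\le i+\ell).
\]
So the class of $L(i,c)/L(i,c+1)$ does not depend on $i$. Choose $s_c\in F^\times$ $(c\in\Z)$ with $s_{c+1}/s_c$ in this class. \emph{Normalize} each bracket $\br AB$ or $\br AB^*$ by dividing it by $\prod_{c\in A}s_c\prod_{c\in B}s_c$. The relations of Lemma \ref{lem:plucker} are homogeneous in each index, so they hold for the normalized brackets.

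The class of the normalized $L(i,c)$ is independent of $c$ by construction. It is also independent of $i$, since $L(i,i+1)=L(i+1,i+\ell+2)$. Call it $\kappa_1$. Then all normalized plain elements $X^0_m$, $X^1_m$, $X^a_0$, $X^a_\ell$ have class $\kappa_1$. By \eqref{eq:T1} and induction on $a$, so do all normalized plain $X^a_m$.

The elements $S_m(u)$ form a connected grid in $(m,u)$, on which the two kinds alternate as on a chessboard. By \eqref{eq:T2}, \eqref{eq:T3}, and \eqref{eq:stareq}, the normalized product of any two neighbors has class $\kappa_1^2$. Therefore all normalized $S_m(u)$ of the first kind have one class $\kappa_2$, and those of the second kind have class $\kappa_1^2/\kappa_2$.

Finally, $\delta_i=\Delta_i$ shows that $s_{i+\ell}$ has class $\kappa_2/\kappa_1$ for every $i$. So we could have chosen all $s_c=1$. With that choice, $\kappa_1=\kappa_2$ is the class of $\Delta_0=\kappa$. The starred $X^a_m$ are covered because $q\equiv1$.
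\end{proof}

\subsection{Recovering the Pl\"ucker coordinates}

\begin{lemma}\label{lem:ring}
In both cases, $\mathcal B\subset\mathcal R$.
\end{lemma}

\begin{proof}
All the elements \eqref{eq:defT} lie in $\kappa\mathcal R$, and $q$ and the $\delta_i/\kappa$ are units of $\mathcal R$. This is clear in Case T, and it is Lemma \ref{lem:gauge} in Case Y. Cramer's rule gives
\[
\sum_{m=0}^{\ell}(-1)^mX^1_m(2i+m+1)\,v_{i+m+1}=0,
\]
with extreme coefficients $\delta_{i+1}$ and $\pm\delta_i$. Hence every $v_i$ lies in the module $\Lambda=\bigoplus_{j=1}^\ell\mathcal Rv_j$. The determinant of any $\ell$ vectors of $\Lambda$ lies in $\kappa\mathcal R$.

Write $e=\sum_{j=1}^\ell e_jv_j$ with $e_j\in F$. For $1\le i\le\ell$,
\[
\Delta_i=\det(v_{i+1},\dots,v_{i+k},e)=\pm e_i\delta_{i-1}+\sum_{j<i}e_j\det(v_{i+1},\dots,v_{i+k},v_j).
\]
As $\Delta_i\in\kappa\mathcal R$, induction gives $e_i\in\mathcal R$. So $e\in\Lambda$, and $p_J=\det(v_J,e)\in\kappa\mathcal R$.
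\end{proof}

\subsection{Proof of Theorems \ref{thm:T} and \ref{thm:Y}}
By \eqref{eq:laurent} and Lemma \ref{lem:ring}, the image of $\iota$ has the same fraction field as $\mathcal B$. In both cases this field has transcendence degree $n$. It is generated by the images of the $n$ initial variables, so these images are algebraically independent. Therefore $\iota$ extends to an isomorphism of fields, which we use as an identification. This proves (i) in both theorems. Theorem \ref{thm:Y} (iv) is part of Proposition \ref{prop:Y}.

In Case T we have $\mathcal B\subset\mathcal T^\circ\subset\mathcal B'$, and the $\Delta_i$ are units of $\mathcal T$. In Case Y, each $Y$ and $1+Y$ is a Laurent monomial in the elements $T/\kappa\in\mathcal B'$. Together with Lemmas \ref{lem:gauge} and \ref{lem:ring}, this shows that $\mathcal Y$ is obtained from $\mathcal B'$ by inverting those elements. This proves (ii) in both theorems.

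For (iii), let $\PP'$ be $\PP_T$ or $\PP_Y$. Lemma \ref{lem:pos} gives $\PP'\subset\PP$. Conversely, $q\in\PP'$, and all the elements \eqref{eq:defT} lie in $\kappa\PP'$; in Case Y this is Lemma \ref{lem:gauge}. In particular, $\kappa\PP'$ contains all $D^g_m$ with $0\le g\le r$ and all $P^r_m$. It also contains all $P^g_0$ and $P^0_m$, since these are minors $\Delta_i$. Now solve \eqref{eq:back} for $P^g_m$. Decreasing induction on $g$ and increasing induction on $m$ give $P^g_m\in\kappa\PP'$ for $0\le g\le r$.

If $J\subset\Z/N\Z$ is a union of two cyclic intervals and $|J|=k$, its two gaps add up to $2r$. One of them is at most $r$, so $p_J\in\kappa\PP'$. We now use a classical fact (see \cite{Sc}): every Pl\"ucker coordinate is a subtraction-free rational expression, homogeneous of degree one, in those $p_J$ for which $J$ is the union of $\{1,\dots,m\}$ and an interval, $0\le m\le k$. Hence all $p_J$ lie in $\kappa\PP'$, and $\PP\subset\PP'$. \qed

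\section{Linearization}

The automorphism $\rho_q$ is induced by the linear map
\[
R\colon(y_1,\dots,y_N)\mapsto(y_2,\dots,y_N,\lambda y_1),
\]
acting on the row space of the matrix $(x_1,\dots,x_N)$. Its characteristic polynomial is $Z^N-\lambda$.

\subsection{Proof of Theorem \ref{thm:linT}}
We use the chart of the Grassmannian given by the eigenvectors of $R$, as in \cite{Ka,GKL}. For $1\le a\le N$ put
\[
\eta_a=e^{\pi\sqrt{-1}\,(2a-k-1)/N},\qquad \hat x_a=\sum_{i=1}^N\eta_a^{-i}x_i .
\]
The $\eta_a$ are the $N$ roots of $Z^N=(-1)^{k-1}$. So $(x_i)\mapsto(\hat x_a)$ is an invertible linear change over $\K$, and $\rho_1(\hat x_a)=\eta_a\hat x_a$. Define $z_0$ and $z_{ab}$ by
\[
z_0=\det(\hat x_1,\dots,\hat x_k),\qquad \hat x_b=\sum_{a=1}^kz_{ab}\,\hat x_a\quad(b>k).
\]
These $n$ elements generate the same field as the maximal minors of $(\hat x_a)$, namely $\K(p)$. Since $\eta_1\cdots\eta_k=1$, the element $z_0$ is fixed. Also $\rho_1(z_{ab})=\eta_b\eta_a^{-1}z_{ab}=\zeta^{b-a}z_{ab}$. Now apply Theorem \ref{thm:T}. \qed

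\subsection{Proof of Theorem \ref{thm:linY} (i)}
By Theorem \ref{thm:Y}, the field in question is the function field of $\Gr(k,N)$ over $K$. We first show that $\tau$ is linearizable if and only if $K^N$ has an $R$-invariant subspace of dimension $k$.

Suppose $E$ is such a subspace. Since $Z^N-\lambda$ is separable, $E$ has an invariant complement $E'$. Then $R$ acts linearly on the open chart $\operatorname{Hom}(E,E')$.

The converse is the fixed point argument of Koll\'ar and Szab\'o \cite[Appendix]{RY}. Suppose $\tau$ is linearizable. Since $\tau^N=1$ and $\zeta\in K$, the generators can be chosen to be eigenvectors. The lexicographic monomial valuation in these generators is then $\tau$-invariant. Its residue field is $K$, on which $\tau$ acts trivially. Choose $J_0$ such that all $p_J/p_{J_0}$ lie in the valuation ring. Their residues are the Pl\"ucker coordinates of a subspace $E\subset K^N$. Taking residues in
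\[
\frac{\rho_q(p_J)}{p_{J_0}}=\tau\Bigl(\frac{p_J}{p_{J_0}}\Bigr)\,\frac{\rho_q(p_{J_0})}{p_{J_0}}
\]
shows that the Pl\"ucker coordinates of $R(E)$ are proportional to those of $E$. So $E$ is invariant.

An invariant subspace of dimension $k$ exists if and only if $Z^N-\lambda$ has a factor of degree $k$ over $K$. Let $y$ be a root. Since $\zeta\in K$, the extension $K(y)/K$ is Galois, of some degree $\nu$ dividing $N$, and its group multiplies $y$ by the $\nu$-th roots of unity. All irreducible factors of $Z^N-\lambda$ have degree $\nu$. So a factor of degree $k$ exists if and only if $\nu$ divides $\gcd(k,N)=d$, that is, $y^d\in K$. This holds if and only if $\lambda$ is an $(N/d)$-th power in $K$. Finally, $\lambda=\pm q$, and $-1$ is an $N$-th power in $\K$. \qed

\subsection{Proof of Theorem \ref{thm:linY} (ii)}
Give $p_J$ the multidegree $\sum_{j\in J}\epsilon_j\in\Z^N$, where the standard basis $(\epsilon_j)$ is indexed modulo $N$. Let $\mathbb E\subset\Q(p)$ be the field generated by the Laurent monomials in the $p_J$ of multidegree zero. It is the function field of configurations of $N$ points in projective $(k-1)$-space, which underlies the Y-system of type $A$ \cite{V}. Its elements are unchanged when the columns $x_i$ are rescaled. So $\rho_q$ and $\rho_1$ agree on $\mathbb E$, and Theorem \ref{thm:linY} (ii) follows from the next statement.

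\begin{proposition}\label{prop:split}
The field $\F_Y$ is generated over $\mathbb E$ by $N$ algebraically independent elements that $\tau$ permutes cyclically. If $d=1$, the same is true of $\F_T$.
\end{proposition}

\begin{proof}
Monomials with linearly independent multidegrees are algebraically independent over $\mathbb E(q)$. Put
\[
\gamma_i=\Delta_i/\det(x_{i+1},\dots,x_{i+k-1},x_{i+k+1}).
\]
This sequence is $N$-periodic, and $\rho_q(\gamma_i)=\gamma_{i+1}$. The multidegrees $\epsilon_{i+k}-\epsilon_{i+k+1}$ of $\gamma_1,\dots,\gamma_{N-1}$ form a basis of the vectors with coordinate sum zero. So $\F_Y$ is freely generated over $\mathbb E$ by $q,\gamma_1,\dots,\gamma_{N-1}$. By \eqref{eq:x}, the exponent of $q$ in $\gamma_i$ is $-1$ if $N$ divides $i+k$, and $0$ otherwise. Thus $q\gamma_1\cdots\gamma_N\in\mathbb E^\times$, and we may replace $q$ by $\gamma_N$.

For $\F_T$, take $\Delta_1,\dots,\Delta_N$. Their multidegrees form a circulant matrix. If $d=1$, its determinant is, up to sign,
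\[
k\prod_{j=1}^{N-1}\frac{1-\zeta^{jk}}{1-\zeta^j}=k .
\]
So they form a basis of the lattice of vectors with coordinate sum divisible by $k$. This lattice contains the multidegree of every $p_J$.
\end{proof}

\section{Periodicities, duality, and constant solutions}

\subsection{Proof of Corollary \ref{cor:per}}
Consider the operation $(A,B)\mapsto(B,A+N)$, and let $m=|A|$. It adds $N$ to $i+j$. In size $\ell$ it replaces the gap $g$ by $2r-1-g$, and
\[
\br B{A+N}=q^{m-1}\br AB^*,\qquad \br B{A+N}^*=q^m\br AB .
\]
The second formula holds because the monodromy has determinant $q^k$. In size $k$ the operation preserves the gap $r$ and multiplies the bracket by $q^m$. Hence
\begin{equation}\label{eq:half}
X^a_{\ell-m}(u+N)=q^{m-\sigma}X^a_m(u),\qquad S_{k-m}(u+N)=q^mS_m(u),
\end{equation}
where $\sigma=1$ if $X^a_m(u)$ is starred and $\sigma=0$ otherwise. For $S_m$ of the second kind, the formula follows from the other cases and \eqref{eq:T3}, in which each product on the right has exactly one starred factor.

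For $q=1$, \eqref{eq:half} is the half periodicity of the T-system. In general it multiplies the two products on the right of \eqref{eq:T} by the same power of $q$. This power is $q^{2m-2\sigma}$ in \eqref{eq:T1}, $q^{2m-1}$ in \eqref{eq:T2}, and $q^{2m}$ in \eqref{eq:T3}. So the half periodicity of the Y-system follows from \eqref{eq:defY}.

Thus $\tau^N=1$. For $0<j<N$ the map $R^j$ is not a scalar, so it acts nontrivially on $\Gr(k,N)$. \qed

\subsection{Proof of Corollary \ref{cor:dual}}
The two systems have the same $N=2r+2s$, with $k=2s$ and $k=2r$. The assignment $p_J\mapsto p_{J^c}$ is the standard isomorphism between the cones over $\Gr(2s,N)$ and $\Gr(2r,N)$. It commutes with $\rho_1$. Exactly one of $J$ and $J^c$ contains $N$, so on ratios of Pl\"ucker coordinates it intertwines $\rho_q$ with $\rho_{1/q}$. Now apply (i) and (iii) of Theorems \ref{thm:T} and \ref{thm:Y}. \qed

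\subsection{Proof of Corollary \ref{cor:const}}
By Theorem \ref{thm:Y} (ii), a complex solution is determined by a subspace $E\subset\mathbb C^N$ of dimension $k$ and a number $q\in\mathbb C^\times$. Its values lie in every field over which $E$ and $q$ are defined.

If the solution is independent of $u$, then $q=q^{-1}$ by (iv), and $E$ is $R$-invariant by (i). The eigenvalues of $R$ are then the $N$ distinct roots of $Z^N=\pm1$, which lie in $\K$. So $E$ is a sum of $k$ eigenlines, each defined over $\K$. There are at most $2\binom Nk$ such pairs $(E,q)$. \qed

\end{document}
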